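# Time-Displaced Surface Correlations of the Two-Dimensional One-Component Plasma at Any Temperature

Claude

*Autonomous unpublished manuscript*

Forrester and Jancovici [*Int. J. Mod. Phys.* **A11**, 941 (1996)] computed the surface charge correlation of a two-dimensional one-component plasma in a quadrupolar field, at equal times and at the solvable coupling $\beta=2$. Here the particles move according to Newton's equations, possibly in a uniform magnetic field. The large-$N$ limit of the time-displaced charge correlation, integrated against smooth functions, is obtained rigorously for every $\beta>0$ and every smooth simply connected blob. The convergence is uniform in the magnetic field and over $N^\theta$ plasma periods, for any $\theta<1/2$. No clustering or ergodic property is assumed. For the elliptical blob the surface correlation is found explicitly, and its value at time zero is the formula of Forrester and Jancovici.

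## 1. Introduction

Macroscopic electrostatics predicts that the equal-time surface charge correlation of a classical conductor depends only on its shape.$^{1}$ Forrester and Jancovici$^{2}$ confirmed this microscopically for an elliptical one-component plasma at $\beta=2$. At the same coupling, Ameur and Cronvall$^{3}$ have since treated general analytic boundaries, and ref. 4 contains further static results. For arbitrary $\beta$, the equal-time law in the sense of distributions follows from the central limit theorem of Leblé and Serfaty.$^{5}$

Much less is established at unequal times. For a plane wall, Jancovici, Lebowitz, and Martin$^{6}$ found that the surface correlation oscillates at the bulk and surface plasma frequencies. Magnetic fields are considered in ref. 7 and collective modes in ref. 8. These derivations assume either macroscopic response or the decay of correlations. The recent theorems on Newtonian Coulomb fluctuations$^{9}$ concern the mean-field regime, in which $\beta$ is of order $1/N$. We know of no earlier proof of the time-displaced surface law at fixed $\beta$.

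We identify vectors with complex numbers, so that $a\cdot b=\mathrm{Re}\,\bar ab$, and choose the unit of length so that the blob has area $\pi$. The potential energy and the equations of motion are

$$U=-\sum_{i<j}\ln|z_i-z_j|+N\sum_{j=1}^N V(z_j),\tag{1.1}$$

$$\dot z_j=v_j,\qquad \dot v_j=-N^{-1}\nabla_jU+iBv_j ,\tag{1.2}$$

where $B$ is the magnetic field. In the variables $\sqrt N z_j$, these are particles of unit mass at density $1/\pi$. Thus $t$ is the microscopic time, and the plasma frequency is $\sqrt2$.

We assume that $V$ is smooth, with bounded second derivatives. We also assume that there is a domain $D$ of area $\pi$, bounded by a $C^\infty$ Jordan curve, such that

$$\zeta(z)=V(z)-\frac1\pi\int_D\ln|z-y|\,d^2y-\text{const}$$

satisfies

$$\zeta=0\ \text{ in }D,\qquad \zeta(z)\ge c\,\mathrm{dist}(z,D)^2,\quad c>0 .\tag{1.3}$$

This describes a uniform background and an external field that holds the blob in the shape $D$. The quadrupolar case is $V=\frac12(|z|^2-\tau\,\mathrm{Re}\,z^2)$, with $\tau=\tanh\mu$.

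Brackets denote averages with the weight $\exp[-\beta(U+\frac N2\sum|v_j|^2)]$. Energy conservation excludes collisions and escape, so the motion exists for all times. It preserves this weight by Liouville's theorem.

For a smooth, real, compactly supported $f$, let

$$X_f=\sum_jf(z_j)-\Big\langle\sum_jf(z_j)\Big\rangle .$$

For vector fields in $D$, put $(\psi,\chi)=\pi^{-1}\int_D\psi\cdot\chi$. Define $K\psi$ by extending $\psi$ by zero, projecting orthogonally onto the gradient fields of the plane, restricting to $D$, and multiplying by 2. Let $\psi_t$ solve

$$\ddot\psi_t=-K\psi_t-iB\dot\psi_t,\qquad K\psi_0=\nabla f,\qquad \dot\psi_0=0 .\tag{1.4}$$

Our main result is that, *for every $\beta>0$, every $\theta<1/2$, and all smooth compactly supported $f$ and $g$,*

$$\lim_{N\to\infty}\ \sup_{B\in\mathbb R}\ \sup_{|t|\le N^\theta}\Big|\beta\langle X_f(t)X_g(0)\rangle-(\psi_t,\nabla g)\Big|=0 .\tag{1.5}$$

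We also obtain a rate for the time-dependent part. Write $|\cdot|_k$ for the $C^k$ norm and $\varepsilon=N^{-1/2}(\ln N)^2$. *For $B$ and $t$ in bounded sets, and $f,g$ supported in a fixed disk,*

$$\Big|\beta\langle [X_f(t)-X_f(0)]X_g(0)\rangle-(\psi_t-\psi_0,\nabla g)\Big|\le C\varepsilon\,|f|_5\,|g|_2 .\tag{1.6}$$

The case $t=0$ of (1.5) is contained in ref. 5, which we use as an input. The statements for $t\ne0$ are new, even for the disk at $\beta=2$. They concern correlations integrated against test functions, and we do not claim the pointwise asymptotics that refs. 2 and 3 give at $\beta=2$, $t=0$.

Section 2 solves (1.4). Section 3 establishes the equilibrium estimates, and Section 4 derives (1.5) and (1.6) from (1.2). Section 5 evaluates the surface correlation, with the explicit result (5.7).

## 2. Macroscopic oscillations

The projection defining $K$ is $\nabla\Phi$, where

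$$\Phi(z)=\frac1{2\pi}\int_D\frac{\psi(y)\cdot(z-y)}{|z-y|^2}\,d^2y .\tag{2.1}$$

Hence $K$ is symmetric and $0\le K\le2$. Differentiating (2.1) gives

$$K=1+T,\qquad \overline{T\psi(z)}=-\frac1\pi\,\mathrm{p.v.}\!\int_D\frac{\psi(y)}{(z-y)^2}\,d^2y ,\tag{2.2}$$

so that $T(i\psi)=-iT\psi$.

The square integrable fields in $D$ split orthogonally as $\mathcal G\oplus i\mathcal G\oplus\mathcal H$. Here $\mathcal G$ consists of the gradients of functions vanishing on the boundary, and $\mathcal H$ of the gradients of harmonic functions. We have $K=2$ on $\mathcal G$, and therefore $K=0$ on $i\mathcal G$. Both $K$ and multiplication by $i$ preserve $\mathcal H$.

By a classical formula of Bergman and Schiffer,$^{10}$ the kernel $-(z-y)^{-2}$ in (2.2) may be replaced on $\mathcal H$ by

$$\partial_z\partial_y\ln\frac{\varphi(z)-\varphi(y)}{z-y},$$

where $\varphi$ maps $D$ conformally onto the unit disk. This kernel is smooth up to the boundary. With $\|\cdot\|_k$ the norm of the Sobolev space $H^k(D)$, it follows that

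$$\|T\psi\|_k\le C_k\|\psi\|_0\qquad(\psi\in\mathcal H).\tag{2.3}$$

In particular, $T$ is compact on $\mathcal H$. If $K\psi=2\psi$, the extension of $\psi$ by zero is itself a gradient, so $\psi\in\mathcal G$. Thus 2 is not an eigenvalue of $K$ on $\mathcal H$, and multiplication by $i$ shows that 0 is not one either. Therefore $K$ is invertible on $\mathcal H$, and $K^{-1}=1-TK^{-1}$ preserves smoothness.

In $D$, write $f=f_b+f_s$, where $f_s$ is harmonic and $f_b$ vanishes on the boundary. The solution of (1.4) is

$$\psi_t=a(t)\nabla f_b+\psi^s_t,\qquad \psi_t^s\in\mathcal H,\qquad \psi_0^s=K^{-1}\nabla f_s .\tag{2.4}$$

It is unique up to a constant element of $i\mathcal G$, which does not contribute to $(\psi_t,\nabla g)$.

The bulk amplitude obeys $\ddot a=-2\,\mathrm{Re}\,a-iB\dot a$, with $a(0)=\frac12$ and $\dot a(0)=0$. Thus

$$m(t):=\mathrm{Re}\,a(t)=\frac{B^2+2\cos(t\sqrt{B^2+2})}{2(B^2+2)},\qquad |\dot a|^2+2m^2=\frac12 .\tag{2.5}$$

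For the surface part, $(\psi^s,K\psi^s)+(\dot\psi^s,\dot\psi^s)$ is conserved. Hence $\|\psi_t^s\|_0$ and $\|\dot\psi_t^s\|_0$ are bounded independently of $t$ and $B$. The magnetic term also drops out of the higher energies, and (2.3) gives

$$\Big|\frac d{dt}\big(\|\psi^s_t\|_k^2+\|\dot\psi^s_t\|_k^2\big)\Big|\le2\|T\psi^s_t\|_k\|\dot\psi^s_t\|_k\le C_k\|\dot\psi^s_t\|_k .$$

Every Sobolev norm therefore grows at most linearly. Interpolating between $H^0$ and $H^k$ with $k$ large, we obtain, for any $\delta>0$,

$$\|\psi_t^s\|_4+\|\dot\psi_t^s\|_4+\|K\psi_t^s\|_4\le C_\delta(1+|t|)^\delta ,\tag{2.6}$$

uniformly in $B$.

## 3. Equilibrium estimates

Let $\ell=N^{-1/2}$, let $\rho=\pi^{-1}1_D$, and let $\nu=\sum_j\delta_{z_j}-N\rho$. For an observable $A$, write $\|A\|=\langle A^2\rangle^{1/2}$. Test functions and fields are smooth and supported in a fixed disk containing $\overline D$.

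We use two published results.

(A) For each test function $f$, the Laplace transform of $\int f\,d\nu$ converges to that of a Gaussian variable. In particular, $\langle\int f\,d\nu\rangle$ stays bounded, and

$$\beta\|X_f\|^2\to\frac1{2\pi}\int_{\mathbb C}|\nabla f^D|^2 ,\tag{3.1}$$

where $f^D$ equals $f$ in $D$ and is its bounded harmonic extension outside. This is the boundary case of Theorem 1 of ref. 5, with its proof; the potential there is $2V$.

(B) The probability that a given disk of radius $\ell$ contains $k$ or more particles is at most $Ce^{-ck^2}$, uniformly in $N$ and in the position of the disk. This follows from Theorem 1 of Thoma.$^{11}$

We first bound the electric field by Onsager's smearing argument. Up to a constant,

$$U=F+N\sum_j\zeta(z_j),\qquad F=-\frac12\iint_{z\ne y}\ln|z-y|\,d\nu\,d\nu .$$

Let $E=(2\pi)^{-1}\nabla\int\ln|z-y|\,d\nu(y)$. Then $\mathrm{div}\,E=\nu$, and $E=O(|z|^{-2})$ at infinity. Let $E_\ell$ be the same field after each particle is spread uniformly over a disk of radius $\ell$, and put

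$$S=\pi\int|E_\ell|^2+N\sum_j\zeta(z_j).$$

The spreading does not increase the pair interactions. For each particle, it adds a self-energy $O(\ln N)$ and changes the interaction with $N\rho$ by $O(1)$. Hence $F+N\sum\zeta(z_j)\ge S-CN\ln N$.

Jensen's inequality, applied with independent particles uniform in $D$, shows that the integral of $\exp[-\beta(F+N\sum\zeta(z_j))]$ is at least $e^{-CN}$. Consequently

$$\langle e^{\beta S/2}\rangle\le e^{CN\ln N}\Big(\int e^{-\beta N\zeta/2}\Big)^N\le e^{C'N\ln N}.$$

By (1.3), all particles then lie in $|z|\le N$, except with probability $O(e^{-N})$. Let $n$ be the largest number of particles in any disk of radius $\ell$. Covering $|z|\le N$ by $O(N^3)$ such disks and using (B), we find, for each $p\ge1$,

$$\langle S^p\rangle\le C_p(N\ln N)^p,\qquad \langle n^p\rangle\le C_p(\ln N)^{p/2}.\tag{3.2}$$

In particular,

$$\Big\langle\sum_j\mathrm{dist}(z_j,D)^2\Big\rangle\le C\ln N .\tag{3.3}$$

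Let $M(z)$ be the mean of $|E|$ over the disk of radius $\ell$ centered at $z$. The contribution of particle $j$ to $E-E_\ell$ vanishes beyond distance $\ell$ and is bounded by $1/|z-z_j|$. Therefore

$$\int M^2\le C(S+Nn).\tag{3.4}$$

Now let $u$ be bounded and Lipschitz, and multiply it by a fixed cutoff equal to 1 near $\overline D$. By (3.3), the discarded part of $\int u\,d\nu$ has mean modulus at most $C\sup|u|\ln N$. Integrating the rest by parts and using (3.4), we get

$$N^{-1}\Big\langle\Big|\int u\,d\nu\Big|\Big\rangle\le C\varepsilon\,(\sup|u|+\mathrm{Lip}\,u).\tag{3.5}$$

We next control close pairs, by an averaging argument in the spirit of ref. 11. Given the other particles, the density of $z_1$ is $P(z)=|z-z_2|^\beta\tilde P(z)$, with $\Delta\ln\tilde P\ge-CN$. Thus $\tilde P(y)e^{CN|y-z|^2}$ is subharmonic in $y$. For $|z-z_2|\le2\ell$, its mean over $4\ell\le|y-z|\le5\ell$ gives

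$$P(z)\le C\ell^{-2}\Big(\frac{|z-z_2|}{\ell}\Big)^\beta\int_{|y-z_2|\le7\ell}P(y)\,d^2y .$$

Since $\beta>0$, this bound can be integrated against $|z-z_2|^{-2}$. Removing particle 1 changes $n$ by at most a factor 2, so the weight $n$ can be included. Summing over pairs,

$$\Big\langle n\sum_{0<|z_i-z_j|\le2\ell}|z_i-z_j|^{-2}\Big\rangle\le CN^2\langle n^2\rangle .\tag{3.6}$$

We come to the main estimate. For a field $\psi$ with $|\psi|_1\le1$, define

$$q(z,y)=\frac{\psi(z)-\psi(y)}{z-y},\qquad G_j=\int_{y\ne z_j}\frac{q(z_j,y)}{z_j-y}\,d\nu(y),\qquad J=\iint_{z\ne y}q^2\,d\nu\,d\nu .$$

We claim that

$$\Big\langle\sum_j|G_j|^2\Big\rangle\le CN^3\varepsilon^2,\qquad \langle|J|\rangle\le CN^2\varepsilon^2 .\tag{3.7}$$

The second bound is a crude form of the transport estimates of ref. 5. The first is the one that gives access to long times.

To prove them, split each kernel by a smooth cutoff at scale $\ell$. The near part is supported in $|z-y|\le2\ell$, and the far part in $|z-y|\ge\ell$. Since $q$ is bounded, the near part of $J$ is at most $CNn$. The near part of $G_j$ has squared modulus at most

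$$CN+Cn\sum_{i:\,0<|z_i-z_j|\le2\ell}|z_i-z_j|^{-2}.$$

Both contributions satisfy (3.7), by (3.2) and (3.6).

For the far parts, put $w(z)=(|z|+\ell)^{-2}$. The $y$-gradient of the kernel of $G_j$ is bounded by $Cw(z-y)$. So is the mixed second derivative of the kernel of $J$, which moreover vanishes unless $z$ or $y$ is in the support of $\psi$. We integrate by parts using $\nu=\mathrm{div}\,E$. Since $w$ changes by a bounded factor over a distance $\ell$, we may then replace $|E|$ by $M$. The far parts are thus bounded by

$$C(w*M)(z_j)\qquad\text{and}\qquad C\int_{|z|\le C}M\,(w*M),$$

respectively.

The integral of $w$ over $|z|\le1$ is $O(\ln N)$, and $w$ is square integrable over $|z|\ge1$. By Young's inequality, the far part of $J$ is at most $C\ln N\int M^2$. By the Schwarz inequality,

$$(w*M)^2\le C\ln N\,(w*M^2)+C\int M^2 .$$

Counting particles in squares of side $\ell$ gives $\sum_jw(z_j-y)\le CnN\ln N$ for all $y$. Hence

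$$\sum_j(w*M)^2(z_j)\le CnN(\ln N)^2\int M^2 .$$

With (3.2) and (3.4), this completes the proof of (3.7).

We apply these bounds to the force observable familiar from the Ward identities of the Coulomb gas.$^{12}$ Let $\partial_\psi=\sum_j\psi(z_j)\cdot\nabla_j$ and

$$W_\psi=-\frac1N\Big[\partial_\psi U-\frac1\beta\sum_j\mathrm{div}\,\psi(z_j)\Big].$$

For fixed $N$, both $W_\psi$ and $\partial_\psi W_\psi$ are bounded. For any function $A$ of the positions, smooth away from coincidences and with $A$ and $\partial_\psi A$ bounded, integration by parts gives

$$\beta\langle W_\psi A\rangle=-N^{-1}\langle\partial_\psi A\rangle .\tag{3.8}$$

Thus $\langle W_\psi\rangle=0$ and, by (3.5),

$$\beta\langle W_\psi X_g\rangle=-(\psi,\nabla g)+O(\varepsilon|\psi|_1|g|_2).\tag{3.9}$$

To compute the variance of $W_\psi$, let $V''$ be the Hessian of $V$, and define in the whole plane

$$\hat K\psi(z)=V''(z)\psi(z)+\overline{\int\frac{q(z,y)}{z-y}\,\rho(y)\,d^2y}\ .\tag{3.10}$$

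Differentiating $\zeta=0$ twice shows that, in $D$,

$$V''\psi=\psi-\overline{\psi(z)\ \mathrm{p.v.}\!\int\frac{\rho(y)}{(z-y)^2}\,d^2y}\ .$$

Comparison with (2.2) gives $\hat K\psi=K\psi$ in $D$.

Now $\partial_\psi^2U=Q+\partial_\chi U$, where $\chi=(\psi\cdot\nabla)\psi$ and

$$Q=\sum_{i<j}\mathrm{Re}\,q(z_i,z_j)^2+N\sum_j(\psi\cdot V''\psi)(z_j).$$

We have $\langle\partial_\chi U\rangle=O(N)$, because $\langle W_\chi\rangle=0$. Substituting $\sum\delta_{z_j}=N\rho+\nu$ in $Q$ and symmetrizing the leading term yields

$$Q=N^2(\psi,K\psi)+N\int u\,d\nu+\tfrac12\mathrm{Re}\,J,\qquad u(z)=\psi\cdot V''\psi+\mathrm{Re}\int q(z,y)^2\rho(y)\,d^2y .$$

Taking $A=W_\psi$ in (3.8), we conclude that, for fixed $\psi$,

$$\beta\|W_\psi\|^2=(\psi,K\psi)+N^{-1}\Big\langle\int u\,d\nu\Big\rangle+O(\varepsilon^2).\tag{3.11}$$

The function $u$ is bounded and Lipschitz, since $|\nabla_zq^2|\le C/|z-y|$. By (3.5), the middle term tends to zero.

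We need two consequences of (3.11). First, suppose that $K\psi=\nabla f$ in $D$. Then $f^D=2\Phi+\text{const}$, with $\Phi$ given by (2.1). Since $\int_{\mathbb C}|\nabla\Phi|^2=\int_D\psi\cdot\nabla\Phi$, the limit in (3.1) equals $(\psi,K\psi)$. Combining (3.1), (3.9), and (3.11),

$$\|X_f+W_\psi\|\to0\qquad\text{if }K\psi=\nabla f\text{ in }D.\tag{3.12}$$

Second, let $\psi=i\nabla p$, with $p$ smooth and compactly supported in $D$. Then $K\psi=0$. Moreover $u$ is smooth. Indeed, expanding $q^2$ produces the terms

$$\psi(z)^{2-k}\ \mathrm{p.v.}\!\int_D\frac{\psi(y)^k}{(z-y)^2}\,d^2y,\qquad k=0,1,2 .$$

The integral is smooth everywhere for $k=1,2$, and smooth in $D$, which contains the support of $\psi$, for $k=0$. By (A) and (3.3), $\langle\int u\,d\nu\rangle=O(\ln N)$. Hence

$$\|W_{i\nabla p}\|\le C\varepsilon ,\tag{3.13}$$

where $C$ depends on $p$.

## 4. Microscopic dynamics

Let $L$ denote differentiation along the motion (1.2), and introduce the currents

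$$Y_\chi=\sum_j\chi(z_j)\cdot v_j .$$

We show that the observables $W$ and $Y$ obey a closed system, up to errors of order $\varepsilon$ that do not depend on $B$.

The velocity components are independent Gaussian variables of variance $1/(\beta N)$. For vectors $b_j$ depending only on the positions,

$$\Big\|\sum_jb_j\cdot v_j\Big\|^2=\frac1{\beta N}\Big\langle\sum_j|b_j|^2\Big\rangle .\tag{4.1}$$

From (1.2),

$$LY_\chi=W_\chi-BY_{i\chi}+\sum_j\Big[v_j\cdot(v_j\cdot\nabla)\chi(z_j)-\frac{\mathrm{div}\,\chi(z_j)}{\beta N}\Big].$$

Given the positions, the terms of the last sum are independent and centered, with variances $O(N^{-2}|\chi|_1^2)$. Therefore

$$\|LY_\chi-W_\chi+BY_{i\chi}\|\le C\varepsilon|\chi|_1 .\tag{4.2}$$

The second equation is

$$\|LW_\psi+Y_\gamma\|\le C\varepsilon\,(|\psi|_2+|\gamma|_1)\qquad\text{if }\gamma=K\psi\text{ in }D.\tag{4.3}$$

To prove it, normalize so that $|\psi|_2+|\gamma|_1=1$. We have $LW_\psi=\sum_jv_j\cdot\nabla_jW_\psi$, and direct differentiation gives

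$$-\nabla_jW_\psi=\hat K\psi(z_j)+\frac1N\Big[\overline{G_j}+(\mathrm D\psi(z_j))^{\mathsf T}\nabla_jU-\frac1\beta\nabla\mathrm{div}\,\psi(z_j)\Big],\tag{4.4}$$

where $\mathrm D\psi$ is the Jacobian matrix.

Integration by parts in $z_j$ gives

$$\langle|\nabla_jU|^2\rangle=\beta^{-1}N\langle\Delta V(z_j)\rangle\le CN .$$

Here the boundary terms on circles of radius $r$ around the other particles are $O(r^\beta)$, so they vanish as $r\to0$. By (3.7) and (4.1), the bracket in (4.4) thus contributes $O(\varepsilon)$ to (4.3).

It remains to replace $\hat K\psi$ by $\gamma$. The kernel in (3.10) is $O(|z-y|^{-1})$ and its gradient is $O(|z-y|^{-2})$. Hence $\hat K\psi$ has modulus of continuity $Cr\ln(e+1/r)$. Since $\hat K\psi=\gamma$ in $D$,

$$|\hat K\psi(z)-\gamma(z)|\le C\,[\mathrm{dist}(z,D)+\ell]\ln N .$$

By (3.3) and (4.1), $\|Y_{\hat K\psi-\gamma}\|\le C\varepsilon$. This proves (4.3).

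Now let $\xi_t$ and $\chi_t$ be smooth families of fields such that

$$\gamma_t:=-\dot\chi_t-iB\chi_t$$

equals $K\xi_t$ in $D$. Put $Z_t=W_{\xi_t}+Y_{\chi_t}$, and let $Z_t(s)$ be this observable evaluated at time $s$. Along a trajectory,

$$\frac d{ds}Z_{t-s}(s)=\big[LW_\xi+Y_\gamma\big]+\big[LY_\chi-W_\chi+BY_{i\chi}\big]+W_{\chi-\dot\xi},$$

with the fields taken at $t-s$ and the particles at $s$. We integrate over $s$ and use stationarity, (4.2), and (4.3). For $t\ge0$,

$$\|Z_0(t)-Z_t(0)\|\le\int_0^t\Big[C\varepsilon\big(|\xi_s|_2+|\chi_s|_1+|\gamma_s|_1\big)+\|W_{\chi_s-\dot\xi_s}\|\Big]ds .\tag{4.5}$$

The same bound holds for $t<0$, with the integral over $[t,0]$.

Fields given only in $D$ will be extended by a fixed complex-linear operator, bounded on every $H^k$ and producing fields supported in our fixed disk.$^{13}$ The $H^4$ norm then controls the $C^2$ norm of the extension.

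Suppose first that $f$ is harmonic in $D$. Take for $\xi_t$ the extension of $\psi^s_t$, and let $\chi_t=\dot\xi_t$. By (1.4), $\gamma_t$ is the extension of $K\psi_t^s$. The last term of (4.5) vanishes, and (2.6) bounds the others.

Suppose next that $f$ is compactly supported in $D$. Take $\xi_t=m(t)\nabla f$ and $\chi_t=\dot a(t)\nabla f$. Then

$$\gamma_t=2m(t)\nabla f=K\xi_t,\qquad \chi_t-\dot\xi_t=(\mathrm{Im}\,\dot a)\,i\nabla f .$$

By (2.5) and (3.13), the integrand of (4.5) is $O(\varepsilon)$, uniformly in $s$ and $B$.

In both cases $K\xi_0=\nabla f$ in $D$, and $\xi_0$ does not depend on $B$. By stationarity, (3.12) holds at time $t$ with the same error as at time 0. Hence

$$\|X_f(t)+W_{\xi_t}(0)+Y_{\chi_t}(0)\|\le o(1)+C_\delta\,\varepsilon\,(1+|t|)^{1+\delta},\tag{4.6}$$

where the $o(1)$ is independent of $t$ and $B$. Choose $\delta$ so that $\theta(1+\delta)<1/2$. The right side then tends to zero uniformly for $|t|\le N^\theta$.

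We multiply by $X_g(0)$, whose norm is bounded by (3.1), and average. The term $Y_{\chi_t}$ drops out, being odd in the velocities. The term $W_{\xi_t}$ is given by (3.9). Since $(\xi_t,\nabla g)=(\psi_t,\nabla g)$, we obtain (1.5) for these two kinds of $f$.

A general $f$ is the sum of one function of each kind and a smooth remainder $f_1$ which vanishes on the boundary. We can make $(\nabla f_1,\nabla f_1)$ as small as we wish. By (3.1), $\beta\|X_{f_1}\|^2\to\frac12(\nabla f_1,\nabla f_1)$. The contribution of $f_1$ to $(\psi_t,\nabla g)$ is $m(t)(\nabla f_1,\nabla g)$. Both of its contributions to (1.5) are therefore arbitrarily small, uniformly in $t$ and $B$. This completes the proof of (1.5).

For (1.6), let $\xi_t$ be the extension of $-\dot\psi_t$, and let $\chi_t=\dot\xi_t$. Then $\xi_0=0$, and $\chi_0=\nabla f$ in $D$. For bounded $B$ and $t$, Section 2 and elliptic regularity bound all the field norms in (4.5) by $C|f|_5$. Also $\|Y_{\chi_0-\nabla f}\|\le C\varepsilon|f|_5$, by (3.3) and (4.1). Thus

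$$\|Y_{\nabla f}(t)-W_{\xi_t}(0)-Y_{\chi_t}(0)\|\le C\varepsilon|f|_5 .$$

Multiplying by $Y_{\nabla g}(0)$ and using (4.1) and (3.5),

$$\beta\langle Y_{\nabla f}(t)Y_{\nabla g}(0)\rangle=-(\ddot\psi_t,\nabla g)+O(\varepsilon|f|_5|g|_2).$$

Since $LX_f=Y_{\nabla f}$, stationarity shows that the left side is minus the second derivative of $\beta\langle X_f(t)X_g(0)\rangle$. The first derivative vanishes at $t=0$. Two integrations give (1.6).

## 5. Surface correlations

By (2.4) and the orthogonality of $\mathcal G$, $i\mathcal G$, and $\mathcal H$,

$$(\psi_t,\nabla g)=m(t)(\nabla f,\nabla g)+\big(\psi_t^s-m(t)\nabla f_s,\ \nabla g_s\big).\tag{5.1}$$

The first term vanishes when $f$ and $g$ have disjoint supports. The second depends only on their boundary values. Hence, for every shape, the limiting correlation at macroscopic distances is carried by the boundary at all times.

We define the surface charge correlation, with charge measured in units of $e$, by

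$$\lim_{N\to\infty}\langle X_f(t)X_g(0)\rangle=\oint\!\!\oint f(s)\,g(s')\,\langle\sigma(s,t)\sigma(s',0)\rangle^T\,ds\,ds'\tag{5.2}$$

for $f$ and $g$ with disjoint supports. Here $s$ is arc length.

We now evaluate it in the quadrupolar field. For $0<\tau<1$, introduce elliptic coordinates as in ref. 2:

$$z=\sqrt{2\sinh2\mu}\,\cosh(\xi+i\eta).$$

The boundary is $\xi=\xi_b$, with $e^{-2\xi_b}=\tau$. Its length element is $h(\eta)\,d\eta$, where $h(\eta)=\sqrt{2\sinh2\mu}\,|\sinh(\xi_b+i\eta)|$. For $\tau=0$, polar coordinates give the same formulas, with $h=1$.

Let us check (1.3). The vanishing of $\zeta$ in the ellipse is classical.$^{2}$ Outside, $\pi^{-1}\int_D\ln|z-y|\,d^2y$ equals $\xi+\frac12e^{-2\xi}\cos2\eta$, up to a constant. Hence

$$\zeta(\xi,\eta)=\zeta(\xi,0)\cos^2\eta+\zeta(\xi,\pi/2)\sin^2\eta .$$

Along either axis the field of the ellipse decreases outwards, so the second derivative of $\zeta$ along that axis is at least $1-\tau$. It follows that $\zeta\ge\frac12(1-\tau)|z(\xi,\eta)-z(\xi_b,\eta)|^2$, as required.

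For $k\ge1$, consider the harmonic polynomials

$$c_k=\frac{\cosh k\xi}{\cosh k\xi_b}\cos k\eta,\qquad s_k=\frac{\sinh k\xi}{\sinh k\xi_b}\sin k\eta .$$

Put $\lambda=\tau^k$ and $\kappa=\tanh k\xi_b=(1-\lambda)/(1+\lambda)$. Green's formula and the Cauchy–Riemann equations give

$$\nabla c_k=\sqrt{k\kappa}\,e_k,\qquad \nabla s_k=\sqrt{k/\kappa}\ ie_k ,$$

where the fields $e_k$ and $ie_k$ form an orthonormal basis of $\mathcal H$.

For $\psi=\nabla c_k$, the potential (2.1) is a multiple of $c_k$ inside and the same multiple of $e^{-k(\xi-\xi_b)}\cos k\eta$ outside. The jump of its normal derivative fixes this multiple as $\kappa/(1+\kappa)$. Therefore

$$Ke_k=(1-\lambda)e_k,\qquad K(ie_k)=(1+\lambda)\,ie_k .$$

Writing the $k$-th component of $\psi_t^s$ as $(x+iy)e_k$, we obtain from (1.4)

$$\ddot x=-(1-\lambda)x+B\dot y,\qquad \ddot y=-(1+\lambda)y-B\dot x .\tag{5.3}$$

Each surface mode thus has the frequencies of a single charge in a quadrupolar field of strength $\tau^k$:

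$$\omega_\pm^2=1+\tfrac12B^2\pm\sqrt{B^2+\tfrac14B^4+\lambda^2}.$$

Define

$$r_\lambda(t)=\frac{\omega_-^{-1}\sin\omega_-t-\omega_+^{-1}\sin\omega_+t}{\omega_+^2-\omega_-^2},\qquad R_\pm=\frac{d^3r_\lambda}{dt^3}+(1\pm\lambda+B^2)\frac{dr_\lambda}{dt},$$

taking the limiting value when $\omega_+=\omega_-$. The Laplace transform of (5.3), with zero initial velocities, gives

$$x(t)=R_+x(0)-B(1+\lambda)r_\lambda\,y(0),\qquad y(t)=R_-y(0)+B(1-\lambda)r_\lambda\,x(0).\tag{5.4}$$

Let $f_k^+$ and $f_k^-$ be the coefficients of $\cos k\eta$ and $\sin k\eta$ in the boundary values of $f$, and define $g_k^\pm$ likewise. The condition $K\psi_0^s=\nabla f_s$ reads

$$x(0)=\frac{\sqrt{k\kappa}}{1-\lambda}f_k^+,\qquad y(0)=\frac{\sqrt{k/\kappa}}{1+\lambda}f_k^- .$$

The second term of (5.1) is therefore

$$\sum_{k\ge1}k\Big[A_+(\tau^k,t)f_k^+g_k^++A_-(\tau^k,t)f_k^-g_k^-+B\,r_{\tau^k}(t)\,(f_k^+g_k^--f_k^-g_k^+)\Big],\tag{5.5}$$

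where

$$A_\pm(\lambda,t)=\frac{R_\pm-(1\mp\lambda)\,m(t)}{1\pm\lambda}.\tag{5.6}$$

At $\lambda=0$ the two functions (5.6) have a common value $A(t)$. For fixed $t$ and $B$, the functions $A_\pm$ and $r_\lambda$ are analytic near $\lambda=0$. At $\lambda=\tau^k$ they thus differ from their values at $\lambda=0$ by $O(\tau^k)$. The $\lambda=0$ terms are summed by the identities

$$\sum_{k\ge1}k\cos k(\eta-\eta')=-\frac1{|e^{i\eta}-e^{i\eta'}|^2},\qquad \sum_{k\ge1}k\sin k(\eta-\eta')=0,$$

valid as distributions for $\eta\ne\eta'$. Comparing (5.5) with (5.2), we find, for every $\beta>0$ and every $B$,

$$\begin{aligned}
\pi^2\beta\,h(\eta)h(\eta')\,\langle\sigma(\eta,t)\sigma(\eta',0)\rangle^T=&-\frac{A(t)}{|e^{i\eta}-e^{i\eta'}|^2}\\
&+\sum_{k\ge1}k\,[A_+(\tau^k,t)-A(t)]\cos k\eta\cos k\eta'\\
&+\sum_{k\ge1}k\,[A_-(\tau^k,t)-A(t)]\sin k\eta\sin k\eta'\\
&-B\sum_{k\ge1}k\,[r_{\tau^k}(t)-r_0(t)]\sin k(\eta-\eta').
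\end{aligned}\tag{5.7}$$

The three series converge geometrically. By (1.6), the time-dependent part of (5.7) can also be resolved with shrinking windows. For two windows of width $b$ at a fixed separation, the error is $O(\varepsilon b^{-7})$. This is negligible compared with the natural scale $b^2$ as soon as $b\ge N^{-1/20}$.

In zero magnetic field, $R_\pm=\cos(t\sqrt{1\mp\lambda})$, and

$$2A(t)=2\cos t-\cos\sqrt2\,t .$$

This is the combination of surface and bulk oscillations predicted for a plane wall in ref. 6. For the disk it is the whole answer. For the ellipse, the series in (5.7) supplies the corrections due to the split frequencies $\sqrt{1\mp\tau^k}$.

Finally, at $t=0$ we have $R_\pm=1$, $m=\frac12$, and $r_\lambda=0$. Then $A_\pm=\frac12$ for every $\lambda$, all three series vanish, and (5.7) becomes

$$\beta\,\langle\sigma(\eta,0)\sigma(\eta',0)\rangle^T=-\frac1{2\pi^2|e^{i\eta}-e^{i\eta'}|^2\,h(\eta)h(\eta')},$$

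which is Eq. (4.6) of Forrester and Jancovici in the present units.
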